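\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\Cc{\mathcal C}
\def\Pc{\mathcal P}
\def\Gc{\mathcal G}

\begin{document}

\title{Unconditional reflexive polytopes and decompositions of perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi and Tsuchiya conjectured that every locally anti-blocking reflexive polytope has a $\gamma$-positive $h^*$-polynomial. It suffices to treat the unconditional polytopes $\Pc_H$ spanned by the signed cliques of perfect graphs $H$. We prove the conjecture for every $H$ that can be built from bipartite graphs and inflated graphs by gluing along cliques, $1$-joins and suspensions. This includes all chordal graphs, parity graphs and $i$-triangulated graphs. For inflated graphs we express the $h^*$-polynomial as a sum over forests. Finally, we show that the $h^*$-polynomial need not be log-concave, even for a chordal graph. The conjecture for arbitrary perfect graphs remains open.
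\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a perfect graph on a vertex set $V$ with $d$ elements. We study the lattice polytope
\[
\Pc_H=\operatorname{conv}\Big\{\sum_{v\in K}\pm\mathbf e_v : K\text{ is a clique of }H\Big\}\subset\RR^V.
\]
Kohl, Olsen and Sanyal \cite{KOS} showed that these are exactly the unconditional reflexive polytopes. They also showed that a locally anti-blocking lattice polytope is reflexive if and only if it agrees, in each closed orthant, with some $\Pc_H$. Such polytopes have regular unimodular triangulations, so their $h^*$-polynomials are palindromic and unimodal \cite{BR}. Ohsugi and Tsuchiya predicted more.

\begin{conjecture}[{\cite[Section 3]{OTlocally}}]\label{conj}
Every locally anti-blocking reflexive polytope has a $\gamma$-positive $h^*$-polynomial.
\end{conjecture}

The $h^*$-polynomial of such a polytope is the average of the polynomials $h^*(\Pc_H,x)$ belonging to its orthants \cite{OTlocally}. Hence Conjecture~\ref{conj} is a statement about the polytopes $\Pc_H$. It is known when $H$ is bipartite \cite{OTinterior} and when $H$ is the complement of a comparability graph \cite{OTchain}. Moreover, $\gamma$-positivity is preserved by disjoint unions \cite{Braun} and by complete joins \cite{BFJ} of graphs. On the other hand, the companion conjecture for symmetric edge polytopes of type $A$ was recently disproved by Ferroni \cite{Fgamma}.

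For bipartite $H$, the $\gamma$-coefficients count vertex sets of matchings. The idea of \cite{OTmatching} is to count the matchings themselves, and then to remove the excess by an alternating sum over disjoint cycles. Our proof of Theorem~\ref{thm:forest}, for graphs with large cliques, has a similar shape. It counts optimal weighted covers, and the alternating sum runs over disjoint trees.

Call $H$ \emph{inflated} if $V$ is partitioned into cliques $K_u$ $(u\in U)$ such that each vertex has at most one neighbor outside its own clique. Contracting these cliques gives a loopless multigraph $\Gamma$ on $U$. Inflated graphs are line graphs of bipartite graphs, so they are perfect. Let $B_n(x)=h^*([-1,1]^n,x)$ be the Eulerian polynomial of type $B$.

\begin{theorem}\label{thm:forest}
If $H$ is inflated, then
\[
h^*(\Pc_H,x)=\sum_{A}(4x)^{|A|}\prod_{u\in U}B_{|K_u|-\deg_A(u)}(x),
\]
where $A$ runs over the acyclic sets of edges of $\Gamma$.
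\end{theorem}

Our main theorem combines this formula with three operations, each of which is known to preserve perfection (see \cite{Bixby,Sch}).
\begin{itemize}
\item \emph{Gluing along a clique}: the union of two graphs that intersect in a common clique, possibly empty.
\item The \emph{$1$-join} of disjoint graphs $H_1,H_2$ at vertices $u_1,u_2$: delete $u_1$ and $u_2$, and join every neighbor of $u_1$ to every neighbor of $u_2$.
\item The \emph{suspension} $\widehat H$: add a vertex adjacent to all vertices of $H$.
\end{itemize}
Let $\Cc$ be the smallest class of graphs that contains the bipartite graphs and the inflated graphs and is closed under these operations.

\begin{theorem}\label{thm:main}
For every $H\in\Cc$, the polynomial $h^*(\Pc_H,x)$ is $\gamma$-positive. Consequently, Conjecture~\ref{conj} holds for every locally anti-blocking reflexive polytope whose orthants are given by graphs in $\Cc$.
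\end{theorem}

\begin{corollary}\label{cor:classes}
The polynomial $h^*(\Pc_H,x)$ is $\gamma$-positive if $H$ is a chordal graph, a parity graph or an $i$-triangulated graph, or is obtained from such graphs by repeated substitution.
\end{corollary}

To our knowledge, none of these three cases has appeared before. Many of the polytopes covered have no flag regular unimodular triangulation (Remark~\ref{rem:flag}), so Gal's conjecture \cite{Gal} does not apply to them. We stress that we do not settle Conjecture~\ref{conj} in full. For instance, our method does not reach line graphs of arbitrary bipartite graphs.

Ferroni \cite{Fshen} found Gorenstein polytopes with quadratic triangulations whose $h^*$-polynomials are not log-concave. We show that log-concavity already fails for unconditional reflexive polytopes.

\begin{theorem}\label{thm:logconcave}
There is a chordal graph $H$ such that $h^*(\Pc_H,x)$ is not log-concave.
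\end{theorem}

Section~2 fixes notation. In Section~3 we attach a power series to each graph and state the positivity property used in our induction. Section~4 treats inflated graphs and proves Theorem~\ref{thm:forest}. Section~5 treats the three operations. The remaining results are proved in Section~6.

\section{Ehrhart series and $\gamma$-positivity}

For a lattice polytope $\Pc\subset\RR^d$ of dimension $d$, put $L(n)=|n\Pc\cap\ZZ^d|$. Its $h^*$-polynomial is defined by
\[
\sum_{n\ge0}L(n)x^n=\frac{h^*(\Pc,x)}{(1-x)^{d+1}}.
\]
We call $h^*(\Pc,x)$ \emph{$\gamma$-positive} if it is a nonnegative linear combination of the polynomials $x^k(1+x)^{d-2k}$ with $0\le k\le d/2$.

Write $\NN=\{0,1,2,\dots\}$. For $w\in\NN^V$, let $\alpha_H(w)$ be the maximum of $\sum_{v\in I}w_v$ over the stable sets $I$ of $H$. If $H$ is perfect, then $p\in\ZZ^V$ lies in $n\Pc_H$ if and only if $\alpha_H(|p|)\le n$, where $|p|=(|p_v|)_{v\in V}$ (see \cite{KOS,Sch}). Therefore
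\begin{equation}\label{eq:norm}
h^*(\Pc_H,x)=(1-x)^d\sum_{p\in\ZZ^V}x^{\alpha_H(|p|)}.
\end{equation}

For bipartite $H$, the polytope $\Pc_H$ is the symmetric edge polytope of type $B$, and the following is known.

\begin{proposition}[{\cite[Theorem 0.3, Proposition 3.4]{OTinterior}}]\label{prop:known}
If $H$ is bipartite, then
\[
h^*(\Pc_H,x)=\sum_S(4x)^{|S|/2}(1+x)^{d-|S|},
\]
where $S$ runs over the subsets of $V$ such that $H[S]$ has a perfect matching.
\end{proposition}

We need a multivariate form of $\gamma$-positivity. For $j\in\ZZ$, let $\Gc_j$ be the set of power series $\sum_m f_m(x)z^m$ in variables $z_v$ such that each $f_m$ is a nonnegative combination of the polynomials
\[
x^k(1+x)^{|m|+j-2k},\qquad 0\le k\le(|m|+j)/2.
\]
Here $|m|=\sum_v m_v$. We use the following facts without further comment.
\begin{itemize}
\item $z_v\in\Gc_{-1}$, $1+x\in\Gc_1$ and $x\in\Gc_2$.
\item $\Gc_i\Gc_j\subset\Gc_{i+j}$, and $\Gc_j$ is closed under sums in which each $z^m$ occurs finitely often. In particular, $1/(1-f)\in\Gc_0$ if $f\in\Gc_0$ vanishes at $z=0$.
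\item If $f\in\Gc_j$ is divisible by $x^k$, then $x^{-k}f\in\Gc_{j-2k}$.
\end{itemize}

\section{A generating function of a graph}

Put
\[
T(z)=\frac{1+z}{1+xz},\qquad \Omega(n;z)=\frac{T(z)^n}{1+xz}\quad(n\ge0),\qquad\Omega(-1;z)=0,
\]
and $\omega(n;z)=\Omega(n;z)-\Omega(n-1;z)$. The series $\Omega(n;z)$ is the classical generating function of the Meixner polynomials. We abbreviate $T_v=T(z_v)$ and $\omega(w)=\prod_v\omega(w_v;z_v)$. For any graph $H$, define
\[
F_H=\sum_{w\in\NN^V}\omega(w)\,x^{\alpha_H(w)}\in\ZZ[[x,z_v:v\in V]].
\]
The sum converges because $\alpha_H(w)\ge\max_v w_v$. Since $\omega(n;0)=0$ for $n\geq 1$ and $\omega(0;0)=1$, setting $z_v=0$ in $F_H$ gives $F_{H-v}$.

Write $z^S=\prod_{v\in S}z_v$ and $\ell(H)=[z^V]F_H$. Then $[z^S]F_H=\ell(H[S])$. The polynomials $\ell(H)$ play the role of Stanley's local $h$-polynomials \cite{Stanley}.

\begin{lemma}\label{lem:h}
If $H$ is perfect, then
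\[
h^*(\Pc_H,x)=\sum_{S\subset V}2^{|S|}(1+x)^{d-|S|}\,[z^S]F_H.
\]
In particular, $h^*(\Pc_H,x)$ is $\gamma$-positive if $F_H\in\Gc_0$.
\end{lemma}

\begin{proof}
Let $\omega_j(n)=[z^j]\omega(n;z)$. Then $\omega_1(0)=-x$, and $\omega_1(n)=1-x$ for $n\ge1$. Hence $(1+x)\omega_0(n)+2\omega_1(n)$ equals $1-x$ for $n=0$ and $2(1-x)$ for $n\ge1$. Now compare with \eqref{eq:norm}.
\end{proof}

We identify a vertex set $K$ with the complete graph on $K$.

\begin{lemma}\label{lem:clique}
Put $E_K=\prod_{v\in K}(1+xz_v)$ and $E'_K=\prod_{v\in K}(1+z_v)$. Then $F_K=(1-x)/(E_K-xE_K')$. If $K$ is a clique of $H$, then
\[
F_H=F_K\sum_{w\in\NN^{V\setminus K}}\omega(w)\,x^{\varphi(w)}\prod_{v\in K}T_v^{a_v(w)},
\]
where $\varphi(w)=\alpha_{H-K}(w)$ and $a_v(w)=\varphi(w)-\alpha_{H-K-N(v)}(w)$.
\end{lemma}

\begin{proof}
Fix the weights outside $K$. A stable set meets $K$ at most once. Thus $\alpha_H\le\varphi+n$ if and only if $n\ge0$ and $w_v\le n+a_v$ for all $v\in K$. Since $x^\alpha=(1-x)\sum_{i\ge\alpha}x^i$, summing over the weights on $K$ gives
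\[
(1-x)\sum_{n\ge0}x^{\varphi+n}\prod_{v\in K}\Omega(n+a_v;z_v)
=x^\varphi\prod_{v\in K}T_v^{a_v}\cdot\frac{1-x}{E_K-xE'_K}.
\]
The case $H=K$ gives the formula for $F_K$.
\end{proof}

The series $F_K$ is a multivariate version of the generating function of derangement polynomials \cite{Brenti}. Put
\[
D_K=\frac1{F_K},\qquad\Delta_K=\frac{E'_K-E_K}{1-x},\qquad\tau_K=\frac{\Delta_K}{D_K}.
\]
Note that $F_{\{v\}}=1$, $\tau_{\{v\}}=z_v$ and $\tau_\emptyset=0$.

\begin{lemma}\label{lem:tau}
One has $\tau_K-\sum_{v\in K}z_v\in\Gc_{-1}$ and $F_K\in\Gc_0$. For disjoint sets $K$ and $L$,
\begin{equation}\label{eq:union}
F_{K\cup L}=\frac{F_KF_L}{1-x\tau_K\tau_L}.
\end{equation}
\end{lemma}

\begin{proof}
Expanding the definitions gives $D_{K\cup L}=D_KD_L-x\Delta_K\Delta_L$, which is \eqref{eq:union}. For $u\notin K$ it also gives $\Delta_{K\cup\{u\}}=\Delta_K+z_u(D_K+(1+x)\Delta_K)$. Hence
\[
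\tau_{K\cup\{u\}}=\frac{\tau_K+z_u+(1+x)z_u\tau_K}{1-xz_u\tau_K},
\]
which is the formal group law of the $\chi_y$-genus. Both positivity claims follow by induction on $|K|$.
\end{proof}

We call $H$ \emph{clique-positive} if $F_H/F_K\in\Gc_0$ for every clique $K$ of $H$. Taking $K=\emptyset$ gives $F_H\in\Gc_0$. By \eqref{eq:union}, it is enough to check the condition for maximal cliques.

\begin{proposition}\label{prop:bip}
Let $H$ be bipartite, and let $\Lambda\subset\NN^V$ be the monoid generated by the vectors $\mathbf e_u+\mathbf e_v$ with $uv\in E(H)$. Then $F_H=\sum_{m\in\Lambda}x^{|m|/2}z^m$, and $H$ is clique-positive.
\end{proposition}

\begin{proof}
Compare Lemma~\ref{lem:h} with Proposition~\ref{prop:known} and use induction on $d$. We find that $\ell(H)=x^{d/2}$ if $H$ has a perfect matching, and $\ell(H)=0$ otherwise.

Let $H(m)$ be obtained by replacing each vertex $v$ with $m_v$ pairwise nonadjacent copies. A weight on $H(m)$ enters $\alpha_{H(m)}$ only through its sums over the copies of each vertex. Moreover,
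\[
\sum_{n\ge0}\omega(n;z)s^n=\Big(1-z\,\frac{s-x}{1-s}\Big)^{-1},
\]
so $\omega_j$ is the $j$-fold convolution of $\omega_1$. Hence $[z^m]F_H=\ell(H(m))$. The bipartite graph $H(m)$ has a perfect matching exactly when $m\in\Lambda$, and the formula follows.

For an edge $K=\{u,v\}$, the series $F_H/F_K=(1-xz_uz_v)F_H$ is the same sum restricted to $\Lambda\setminus(\Lambda+\mathbf e_u+\mathbf e_v)$. So it lies in $\Gc_0$.
\end{proof}

\section{A formula for inflated graphs}

Let $H$ be inflated, with cliques $K_u$ and multigraph $\Gamma$. We regard an edge of $\Gamma$ as a pair $e=\{h,h'\}\subset V$, and call $h$ and $h'$ its \emph{ends}. Let $Y$ be the partition of $V$ into these pairs and singletons. Each $h\in V$ lies in one $K_u$ and in one $y\in Y$. Thus $H$ is the line graph of a bipartite graph on $U\sqcup Y$.

For $(a,b)\in\NN^U\times\NN^Y$ and $h\in K_u\cap y$, put $n_h=a_u+b_y$. We call $(a,b)$ a \emph{cover} of $w\in\NN^V$ if $w_h\le n_h$ for all $h$, and we call $h$ \emph{tight} if equality holds. By Egerv\'ary's theorem \cite{Sch}, $\alpha_H(w)$ is the minimum of $|a|+|b|$ over all covers of $w$. A cover attaining the minimum is \emph{optimal}.

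A subtree of $\Gamma$, possibly a single vertex, is \emph{bad} if $a_u>0$ at all its vertices $u$ and the tight elements of their cliques are exactly the ends of its edges. A bad tree is a connected component of the graph formed by the edges with two tight ends. Hence distinct bad trees are disjoint.

\begin{lemma}\label{lem:cover}
Every $w$ has exactly one cover satisfying the following conditions, and this cover is optimal.
\begin{itemize}
\item[(i)] The elements $y$ with $b_y>0$ are edges of $\Gamma$ with two tight ends, and they form a forest.
\item[(ii)] There is no bad tree.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an optimal cover with $|b|$ minimal. If $b_y>0$ and $y$ has at most one tight element, we can lower $b_y$ by one and raise at most one $a_u$ by one. If $b$ is positive on a cycle of $\Gamma$, we can lower $b$ on its edges and raise $a$ on its vertices. If there is a bad tree, we can lower $a$ on its vertices and raise $b$ on its edges, which decreases $|a|+|b|$. Each case contradicts our choice, so (i) and (ii) hold.

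Conversely, let $(a,b)$ satisfy (i) and (ii). For $W\subset U$, let $Y(W)$ be the set of $y\in Y$ that contain a tight element of $\bigcup_{u\in W}K_u$. We claim that $|Y(W)|\ge|W|$ whenever $a$ is positive on $W$. In a minimal counterexample $W$, every $y\in Y(W)$ is an edge inside $W$ with two tight ends. The graph $(W,Y(W))$ has fewer edges than vertices, so one of its components is a bad tree. This proves the claim.

Let $(a',b')$ be any cover of $w$, and put $\delta_u=a_u-a'_u$ and $\delta_y=b'_y-b_y$. If $h\in K_u\cap y$ is tight for $(a,b)$, then $\delta_y\ge\delta_u$. For every $j\ge1$, the claim and condition (i) give, respectively,
\begin{align*}
\#\{y:\delta_y\ge j\}&\ge\#\{u:\delta_u\ge j\},\\
\#\{u:\delta_u\le-j\}&\ge\#\{y:\delta_y\le-j\}.
\end{align*}
The second inequality is strict unless its right side is zero. Summing over $j$ gives $|a'|+|b'|\ge|a|+|b|$, with equality only if $b'\ge b$. Thus $(a,b)$ is optimal, and $b$ is the least second component of an optimal cover. This determines $b$, and then optimality determines $a$.
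\end{proof}

For an edge $e=\{h,h'\}$ of $\Gamma$, put $p_e=xz_hz_{h'}$ and $\rho_e=p_e/(1-p_e)$. Both lie in $\Gc_0$.

\begin{theorem}\label{thm:forestF}
One has
\[
F_H=\prod_{u\in U}F_{K_u}\cdot\sum_A\prod_{e\in A}\rho_e,
\]
where $A$ runs over the acyclic sets of edges of $\Gamma$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cover}, we may compute $F_H$ by summing over the pairs $(a,b)$ and the sets of tight vertices that satisfy (i) and (ii).

Put $q_h=1-T_h^{-1}$. If $n_h\ge1$, then $h$ contributes $\Omega(n_h;z_h)q_h$ when it is tight, and $\Omega(n_h;z_h)T_h^{-1}$ in total when it is not. If $n_h=0$, then (i) and (ii) do not involve the tightness of $h$. Since $q_h+T_h^{-1}=1$, we may use the same two weights in this case as well. With $\lambda_u=x\prod_{h\in K_u}T_h$ and $\lambda_y=x\prod_{h\in y}T_h$, we have
\[
x^{|a|+|b|}\prod_h\Omega(n_h;z_h)=\prod_h\frac1{1+xz_h}\prod_u\lambda_u^{a_u}\prod_y\lambda_y^{b_y}.
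\]

We impose (ii) by inclusion--exclusion. That is, we sum over collections of disjoint trees that are required to be bad, with a sign $-1$ for each tree. Take out the common factor
\[
\prod_h\frac1{1+xz_h}\prod_u\frac1{1-\lambda_u}=(1-x)^{-|U|}\prod_uF_{K_u},
\]
and put $\pi_e=q_hq_{h'}\lambda_e/(1-\lambda_e)$ for $e=\{h,h'\}$. What remains is as follows.
\begin{itemize}
\item Consider a tree of the collection. Each vertex $u$ contributes $\lambda_u$, because $a_u>0$. Each element of its cliques that is not an end of a tree edge contributes $T_h^{-1}$. Each tree edge has two tight ends and arbitrary $b_e$, so it contributes $q_hq_{h'}/(1-\lambda_e)$. A tree has one more vertex than it has edges, so its signed weight is $-x\prod_e\pi_e$.
\item Any other edge that meets such a tree has a nontight end, so $b_e=0$.
\item On the remaining vertices of $\Gamma$, the edges with $b_e>0$ form an arbitrary forest, and each contributes $\pi_e$.
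\end{itemize}
All these edges together form a spanning forest $A$ of $\Gamma$. Each of its $|U|-|A|$ components either belongs to the collection or does not. Therefore
\[
F_H=(1-x)^{-|U|}\prod_uF_{K_u}\sum_A(1-x)^{|U|-|A|}\prod_{e\in A}\pi_e.
\]
Finally,
\[
T_h-1=\frac{(1-x)z_h}{1+xz_h},\qquad1-\lambda_e=\frac{(1-x)(1-p_e)}{(1+xz_h)(1+xz_{h'})},
\]
so $\pi_e=(1-x)\rho_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Apply Lemma~\ref{lem:h} to Theorem~\ref{thm:forestF}. Only squarefree monomials in $z$ matter, so each $e\in A$ contributes $4x$ and uses up its two ends. By Lemma~\ref{lem:h} again, the $n=|K_u|-\deg_A(u)$ remaining vertices of $K_u$ contribute $h^*([-1,1]^n,x)$.
\end{proof}

\begin{example}
Let $\Gamma$ be an $n$-cycle with $|K_u|=2$ for all $u$, so that $H$ is the cycle $C_{2n}$. The sum over all edge sets $A$ counts the matchings of $C_{2n}$, and only the full edge set is excluded. Hence the $\gamma$-polynomial is $g(C_{2n},4x)-(4x)^n$, where $g$ is the matching generating polynomial. This is the formula of \cite[Section 7]{OTmatching}.

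If $\Gamma$ consists of three parallel edges and $|K_u|=3$, then $H$ is the triangular prism. We obtain $h^*(\Pc_H,x)=B_3(x)^2+12xB_2(x)^2$, whose $\gamma$-polynomial is $1+52x+496x^2+192x^3$.
\end{example}

\begin{proposition}\label{prop:inflated}
Inflated graphs are clique-positive.
\end{proposition}

\begin{proof}
Every maximal clique of $H$ is some $K_u$ or an edge of $\Gamma$. The first case is immediate from Theorem~\ref{thm:forestF}. Let $e=\{h,h'\}$ be an edge with $h\in K_u$ and $h'\in K_v$. Write $f\preceq g$ if $g-f\in\Gc_0$, and put $\Phi_W=\prod_{r\in W}F_{K_r}$ for $W\subset U$.

Let $Z$ be the sum of $\prod_{f\in A}\rho_f$ over the forests $A$ of $\Gamma-e$. Let $Z'$ be the part of $Z$ in which $A$ connects $u$ and $v$. Then
\[
F_H/F_e=(1-p_e)\Phi_U\big(Z+\rho_e(Z-Z')\big)=\Phi_U(Z-p_eZ').
\]
Group the forests in $Z'$ according to their path $P$ from $u$ to $v$. Since $\rho_f=p_f(1+\rho_f)$ and subsets of forests are forests, we get $Z'\preceq Z\sum_P\prod_{f\in P}p_f$. It therefore suffices to prove
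\begin{equation}\label{eq:paths}
\Phi_U\sum_Pp_e\prod_{f\in P}p_f\preceq\Phi_U.
\end{equation}

Each summand is a product over the vertices $r$ of $P$ of factors $xz_iz_j$. Here $i,j\in K_r$ are the ends at which the cycle $P\cup\{e\}$ enters and leaves $K_r$. For fixed $i\in K_r$, equation \eqref{eq:union} reads
\[
F_{K_r}=F_{K_r\setminus\{i\}}+xz_i\tau_{K_r\setminus\{i\}}F_{K_r}.
\]
By Lemma~\ref{lem:tau}, it follows that
\begin{equation}\label{eq:step}
F_{K_r}\,xz_i\sum_{j\in K_r\setminus\{i\}}z_j\preceq F_{K_r}.
\end{equation}

Let $W\subset U$ contain $r$ and $v$. Let $i\in K_r\setminus\{h'\}$ be an end of $e$ or of an edge that leaves $W$. Denote by $S(W,r,i)$ the sum of the above products over the paths from $r$ to $v$ in $(\Gamma-e)[W]$, entering at $i$ and leaving at $h'$. We show $\Phi_WS(W,r,i)\preceq\Phi_W$ by induction on $|W|$. If $r=v$, this follows from \eqref{eq:step}. Otherwise, split the sum according to the end $j$ at which the path leaves $K_r$. Apply the induction hypothesis to $W\setminus\{r\}$, and then apply \eqref{eq:step}. The case $(W,r,i)=(U,u,h)$ is \eqref{eq:paths}.
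\end{proof}

\section{Three operations on perfect graphs}

We now show that each operation in the definition of $\Cc$ preserves clique-positivity.

\begin{proposition}\label{prop:glue}
If $H$ is obtained by gluing $H_1$ and $H_2$ along a clique $K$, then $F_H=F_{H_1}F_{H_2}/F_K$. If $H_1$ and $H_2$ are clique-positive, so is $H$.
\end{proposition}

\begin{proof}
The functions $\varphi$ and $a_v$ of Lemma~\ref{lem:clique} for $H$ are the sums of those for $H_1$ and $H_2$. Hence $F_H/F_K=(F_{H_1}/F_K)(F_{H_2}/F_K)$. A clique $L$ of $H$ lies in one of the two graphs, say $H_1$. Then $F_H/F_L=(F_{H_1}/F_L)(F_{H_2}/F_K)\in\Gc_0$.
\end{proof}

For a vertex $u$ of $H$, Lemma~\ref{lem:clique} with $K=\{u\}$ gives
\begin{equation}\label{eq:marker}
F_H=\sum_{w\in\NN^{V\setminus\{u\}}}\omega(w)\,x^{\psi(w)}R(xz_u)^{a(w)},\qquad R(t)=\frac{x+t}{1+t},
\end{equation}
where $\psi=\alpha_{H-u-N(u)}$ and $a=\alpha_{H-u}-\psi$. In particular, $F_H$ is a power series in $xz_u$.

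\begin{proposition}\label{prop:join}
Let $H$ be the $1$-join of $H_1$ and $H_2$ at $u_1$ and $u_2$. Write $F_{H_i}=\sum_kA_{i,k}(xz_{u_i})^k$, with $A_{i,k}$ independent of $z_{u_i}$. Then
\begin{equation}\label{eq:join}
F_H=\sum_{k\ge0}x^kA_{1,k}A_{2,k}.
\end{equation}
If $H_1$ and $H_2$ are clique-positive, so is $H$.
\end{proposition}

\begin{proof}
A stable set of $H$ avoids $N(u_1)$ or $N(u_2)$. In the notation of \eqref{eq:marker}, this gives $\alpha_H=\psi_1+\psi_2+\max(a_1,a_2)$. Put $c_k(a)=[t^k]R(t)^a$, a polynomial divisible by $x^{\max(a-k,0)}$. For \eqref{eq:join} it suffices to show
\[
\sum_kx^kc_k(a)c_k(b)=x^{\max(a,b)}.
\]
Assume $a\ge b$ and $0<x<1$. The left side is the constant term of $R(t)^aR(x/t)^b$ on the annulus $x<|t|<1$. Since $R(x/t)=x/R(t)$, it equals $x^bR(0)^{a-b}=x^a$.

Now let $H_1$ and $H_2$ be clique-positive, and let $K$ be a clique of $H$. If $K$ lies in $H_1-u_1$, then $A_{1,k}/F_K$ and $A_{2,k}$ lie in $\Gc_{-k}$. So $F_H/F_K\in\Gc_0$ by \eqref{eq:join}. The case of $H_2-u_2$ is symmetric.

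Otherwise $K=K_1\cup K_2$ with $K_i\subset N(u_i)$. Put $t_i=xz_{u_i}$ and $\tau_i=\tau_{K_i}$. Since $K_i\cup\{u_i\}$ is a clique of $H_i$, equation \eqref{eq:union} gives
\[
F_{H_i}=\frac{F_{K_i}}{1-\tau_it_i}\sum_{a\ge0}g_{i,a}t_i^a\qquad\text{with }g_{i,a}\in\Gc_{-a}.
\]
Substitute this into \eqref{eq:join} and sum the geometric series in $k$. With $n=\max(a,b)$, we obtain
\[
F_H=\frac{F_{K_1}F_{K_2}}{1-x\tau_1\tau_2}\sum_{a,b\ge0}g_{1,a}\,g_{2,b}\,x^n\tau_1^{n-a}\tau_2^{n-b}.
\]
The factor in front is $F_K$ by \eqref{eq:union}, and the sum lies in $\Gc_0$.
\end{proof}

\begin{proposition}\label{prop:susp}
If $H$ is clique-positive, so is $\widehat H$.
\end{proposition}

\begin{proof}
Let $u$ be the new vertex and put $t=z_u$. By Lemma~\ref{lem:clique},
\[
F_{\widehat H}=\sum_{w\in\NN^V}\omega(w)\,(xT(t))^{\alpha_H(w)}.
\]
Let $\Psi$ be the substitution
\[
x\mapsto xT(t),\qquad z_v\mapsto\frac{(1+xt)z_v}{1-xtz_v}\quad(v\in V).
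\]
It fixes $T_v$ and multiplies $1/(1+xz_v)$ by $1-xtz_v$. Hence
\[
F_{\widehat H}=\Psi(F_H)\prod_{v\in V}\frac1{1-xtz_v}.
\]
The image of $x^k(1+x)^{|m|-2k}z^m$ under $\Psi$ is
\[
\big(x+x(1+x)t+x^2t^2\big)^k\,(1+x+2xt)^{|m|-2k}\prod_v\Big(\frac{z_v}{1-xtz_v}\Big)^{m_v}.
\]
The bases of these three powers lie in $\Gc_2$, $\Gc_1$ and $\Gc_{-1}$, respectively. Thus $\Psi(\Gc_0)\subset\Gc_0$. Every maximal clique of $\widehat H$ has the form $K\cup\{u\}$, and
\[
F_{\widehat H}/F_{K\cup\{u\}}=\Psi(F_H/F_K)\prod_{v\in V\setminus K}\frac1{1-xtz_v}\in\Gc_0.\qedhere
\]
\end{proof}

\section{$\gamma$-positivity and log-concavity of $h^*(\Pc_H,x)$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions \ref{prop:bip}, \ref{prop:inflated}, \ref{prop:glue}, \ref{prop:join} and \ref{prop:susp}, every graph in $\Cc$ is clique-positive. Lemma~\ref{lem:h} gives the first assertion. The second follows from the averaging formula of \cite{OTlocally} recalled in the introduction.
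\end{proof}

Recall that a graph is a \emph{parity graph} if any two induced paths with the same endpoints have lengths of equal parity. It is \emph{$i$-triangulated} if every odd cycle of length at least five has two noncrossing chords.

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Substituting a graph $M$ for a vertex $v$ of $H$ is the $1$-join of $H$ and $\widehat M$ at $v$ and the added vertex. So $\Cc$ is closed under substitution, and it contains all complete multipartite graphs.

Chordal graphs arise from complete graphs by gluing along cliques \cite{Dirac}. Connected parity graphs arise from bipartite graphs and complete graphs by $1$-joins \cite{CD}. By Gallai \cite{Gallai}, an $i$-triangulated graph without a clique cutset is complete multipartite, or is the complete join of a bipartite graph and a complete graph. The latter is an iterated suspension. Hence all three classes lie in $\Cc$.
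\end{proof}

Members of $\Cc$ can also be attached to graphs for which the conjecture is already known, such as complements of comparability graphs.

\begin{corollary}
Let $H$ be obtained by gluing a perfect graph $H_1$ and a graph $H_2\in\Cc$ along a clique $K$. If $h^*(\Pc_{H'},x)$ is $\gamma$-positive for every induced subgraph $H'$ of $H_1$, then so is $h^*(\Pc_H,x)$. In particular, a smallest perfect graph violating Conjecture~\ref{conj} has no simplicial vertex.
\end{corollary}

\begin{proof}
Put $r_S=[z^S](F_{H_2}/F_K)$. Lemma~\ref{lem:h} and Proposition~\ref{prop:glue} give
\[
h^*(\Pc_H,x)=\sum_{S\subset V(H_2)}2^{|S|}\,r_S\,(1+x)^{|V(H_2)\setminus(K\cup S)|}\,h^*(\Pc_{H_1-(S\cap K)},x).
\]
Each term is a nonnegative combination of the polynomials $x^k(1+x)^{d-2k}$. For a simplicial vertex $v$, take $K=N(v)$ and $H_2=K\cup\{v\}$.
\end{proof}

\begin{remark}\label{rem:flag}
Suppose that $H$ has an induced cycle $C$ of length $2k\ge6$, and write the characteristic vector of $C$ as a sum of $k$ lattice points of $\Pc_H$. Each summand has coordinate sum $1$ on both color classes of $C$, so it restricts to an edge of $C$. These edges form one of the two perfect matchings of $C$, and replacing two summands cannot change which one. Hence the toric ideal of $\Pc_H$ is not generated by quadrics, and $\Pc_H$ has no flag regular unimodular triangulation.
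\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:logconcave}]
Let $H_0$ be the triangle $b_1b_2b_3$ with a pendant vertex $a_i$ attached to each $b_i$. Its maximal stable sets are $\{a_1,a_2,a_3\}$ and the sets $\{b_i,a_j,a_k\}$ with $i,j,k$ distinct. Replace each vertex by a clique of size $N$. The resulting graph $H$ is chordal, and $d=6N$.

Grouping lattice points by their largest absolute value on each of the six cliques gives
\[
L(n)=\sum_{\alpha_{H_0}(w)\le n}\ \prod_v\mu(w_v),
\]
where $\mu(0)=1$ and $\mu(j)=(2j+1)^N-(2j-1)^N$ for $j\geq1$. For fixed $n$ and $N\to\infty$, it follows that $L(n)=\Theta(M_n^N)$, where $M_n$ is the maximum of $\prod_v(2w_v+1)$ subject to $\alpha_{H_0}(w)\le n$.

We have $M_1=27$, and the all-ones vector gives $M_3\ge729$. For $n=2$, the weights on $(a_1,a_2,a_3)$ are, up to order, one of
\[
(0,0,0),\quad(1,0,0),\quad(2,0,0),\quad(1,1,0).
\]
The corresponding maxima are $125$, $135$, $25$ and $81$, so $M_2=135$.

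The coefficients of $h^*(\Pc_H,x)$ are $h^*_n=\sum_{j=0}^n(-1)^j\binom{d+1}{j}L(n-j)$. Thus $h^*_n=\Theta(M_n^N)$ for $n\le3$. Since $27\cdot729=19683>18225=135^2$, we have $h^*_1h^*_3>(h^*_2)^2$ for all large $N$.
\end{proof}

\end{document}
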